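\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\BB}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\HHH}{\mathcal{H}}
\newcommand{\FFF}{\mathcal{F}}
\newcommand{\VVV}{\mathcal{V}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\MIN}{\mathrm{MIN}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\setlist[enumerate,1]{label=(\arabic*)}
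\allowdisplaybreaks

\title{A Sharp von Neumann Inequality for Doubly Contractive Tuples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a commuting $d$-tuple which is both a row and a column contraction satisfies a matrix valued von Neumann inequality with respect to the norm of $H^\infty\cap B^0_{\infty,2}$ on the Euclidean ball. The Besov exponent $2$ cannot be increased. As a consequence, for every $d\geq2$, the best constant in von Neumann's inequality with the supremum norm, for polynomials of degree $n$, has exact order $\sqrt{\log n}$. The order stays the same if the tuple is assumed to satisfy the matrix valued inequality with constant one up to any fixed degree. In particular, we determine the order of the gap between the supremum norm and the norm associated with $\MIN(\ell^2_d)$. Jury asked whether these two norms coincide.

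\medskip
\noindent Keywords: von Neumann's inequality, doubly contractive tuple, Besov functional calculus, Drury--Arveson space, Hankel operator

\noindent MSC (2020): Primary 47A13; Secondary 47A60, 47A20, 47B35, 32A37
\end{abstract}

\section{Introduction}

In 1978, S.\ W.\ Drury \cite{Drury} found a counterpart of von Neumann's inequality \cite{vN} for the unit ball $\BB_d\subset\CC^d$. Let $T=(T_1,\ldots,T_d)$ be a commuting tuple of Hilbert space operators which satisfies one of the two conditions
\begin{equation}\label{eqn:dc}
\sum_{i=1}^dT_i^*T_i\leq I,\qquad \sum_{i=1}^dT_iT_i^*\leq I,
\end{equation}
that is, $T$ is a column contraction or a row contraction. Then every polynomial $p$ satisfies
\[
\|p(T)\|\leq\|p\|_{\operatorname{Mult}(H^2_d)},
\]
where $H^2_d$ is the Drury--Arveson space. This bound is attained. For $d\geq2$, which we assume throughout, it can exceed the supremum norm $\|p\|_\infty$ on $\BB_d$ by a positive power of the degree of $p$; see \cite{Arveson}.

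A tuple that dilates to commuting normal operators with joint spectrum in the unit sphere satisfies both conditions in \eqref{eqn:dc}, so it is natural to impose them together. As in \cite{DGK}, we call a commuting tuple \emph{doubly contractive} if both hold, and we put
\[
\|p\|_{\DC}=\sup\{\|p(T)\|~:~T\text{ is a doubly contractive $d$-tuple}\}.
\]
This norm was considered by Mittal and Paulsen \cite[Section 5]{MP}. Jury \cite{Jury} studied a smaller norm $\|p\|_{\MIN}$, in which the supremum runs over the commuting tuples with
\[
\Big\|\sum_{i=1}^dA_i\otimes T_i\Big\|\leq\sup_{z\in\BB_d}\Big\|\sum_{i=1}^dz_iA_i\Big\|\quad\text{for all matrices }A_1,\ldots,A_d,
\]
and he asked in \cite[Question 5.3]{Jury} whether $\|p\|_{\MIN}=\|p\|_\infty$ for all $p$. One can be more restrictive still. For $N\geq1$, let $\VVV_N$ be the class of commuting tuples such that $\|h(T)\|\leq\|h\|_\infty$ for all matrix valued polynomials $h$ of degree at most $N$, and let $\|p\|_{(N)}$ be the supremum of $\|p(T)\|$ over $\VVV_N$. Then
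\begin{equation}\label{eqn:chain}
\|p\|_\infty\leq\|p\|_{(N)}\leq\|p\|_{\MIN}\leq\|p\|_{\DC}.
\end{equation}
Define
\[
C_{\DC}(d,n)=\sup\left\{\frac{\|p\|_{\DC}}{\|p\|_\infty}~:~0\neq p\in\CC[z_1,\ldots,z_d],~\deg p\leq n\right\},
\]
and define $C_{\MIN}(d,n)$ and $C_{(N)}(d,n)$ in the same way. The problem that we solve is to find the order of these constants as $n\to\infty$ with $d$ fixed.

The earlier results known to us concern small degrees or special tuples. Dey, Gupta and Kumar \cite{DGK} proved that $\|p\|_{\DC}=\|p\|_\infty$ for homogeneous $p$ of degree at most two, and they constructed dilations for certain doubly contractive weighted shifts. For large $d$, the equality fails in degree three by work of Varopoulos \cite{Varopoulos}. Kumar and Mal \cite{KM} recently gave weighted shifts showing that $C_{\DC}(3,3)>1$ and $C_{\DC}(2,8)>1$. For commuting contractions on the polydisc, Hartz \cite{Hartz} obtained upper bounds of Besov type, and the recent preprint \cite{Triples} shows that there is no uniform constant in three variables.

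Our main result is an upper bound that does not involve the degree. Let $f=\sum_{j\geq0}W_jf$ be the usual dyadic decomposition, in which $W_jf$ collects the homogeneous terms of degree about $2^j$ (see Subsection \ref{subsec:dyadic}). The norm of $H^\infty\cap B^0_{\infty,2}$ is
\begin{equation}\label{eqn:starnorm}
\|f\|_*=\|f\|_\infty+\Big(\sum_{j\geq0}\|W_jf\|_\infty^2\Big)^{1/2}.
\end{equation}

\begin{thm}[Theorem \ref{thm:calculus}]\label{thm:intro calculus}
There is a constant $C_d$ such that
\[
\|f(T)\|\leq C_d\|f\|_*
\]
for every doubly contractive $d$-tuple $T$ and every polynomial $f$ with matrix coefficients of any size.
\end{thm}

In particular, von Neumann's inequality holds up to a constant for homogeneous polynomials of all degrees. For general polynomials, the loss permitted by Theorem \ref{thm:intro calculus} does occur, even within the classes $\VVV_N$.

\begin{thm}[Theorem \ref{thm:growth}]\label{thm:intro growth}
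Let $d\geq2$ and $N\geq1$. There are constants $\kappa_N>0$ and $C_d'<\infty$ such that for all $n\geq2$,
\[
\kappa_N\sqrt{\log n}\leq C_{(N)}(d,n)\leq C_{\MIN}(d,n)\leq C_{\DC}(d,n)\leq C_d'\sqrt{\log n}.
\]
\end{thm}

Thus the answer to Jury's question is negative, and the largest ratio of his two norms in degree $n$ has order exactly $\sqrt{\log n}$. Theorem \ref{thm:intro growth} also says that, as far as the order of growth is concerned, the two inequalities \eqref{eqn:dc} are as strong as all matrix polynomial inequalities of any fixed degree taken together.

The standard route to a Besov functional calculus, followed by Peller \cite{Peller} and Hartz \cite{Hartz}, is to bound each $(W_jf)(T)$ separately and add the results. Here this gives $\sum_j\|W_jf\|_\infty$, and hence $\log n$. To reach the exponent $2$, we argue as follows.
\begin{enumerate}
\item The row condition bounds $\|f(T)x\|^2$ by a sum of inner products, one for each dyadic scale.
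\item The column condition lets us compute these inner products in the model of Drury. In high degrees of the model, the adjoint of a polynomial can be replaced by another polynomial, at the cost of a small error.
\item The errors are estimated by the best constant $K$ in the inequality that is being proved. This gives $K^2\leq C(K+1)$.
\end{enumerate}

Section \ref{sec:pre} fixes the notation and recalls the model. Section \ref{sec:lemmas} contains two approximation lemmas, which are combined in Section \ref{sec:calculus} to prove Theorem \ref{thm:intro calculus}. In Section \ref{sec:pairs}, we build doubly contractive pairs from Hankel operators, and deduce a sharp estimate for dilations up to similarity. In Section \ref{sec:growth}, we move these pairs into $\VVV_N$ and prove Theorem \ref{thm:intro growth}.

\section{Preliminaries}\label{sec:pre}

We write $X\lesssim Y$ or $X=O(Y)$ when $X$, or its norm, is at most $CY$ for a constant $C$ depending only on $d$. In particular, implied constants never depend on the size of a matrix.

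\subsection{Matrix Polynomials}

A \emph{matrix polynomial} is a finite sum $f(z)=\sum_\alpha\widehat f(\alpha)z^\alpha$ whose coefficients are linear maps between finite dimensional Hilbert spaces $E$ and $F$. For a commuting tuple $T$ on $\HHH$, we set
\[
f(T)=\sum_\alpha\widehat f(\alpha)\otimes T^\alpha:E\otimes\HHH\to F\otimes\HHH.
\]
Tensor factors on which an operator acts as the identity are usually omitted. Let $f^{[k]}$ be the homogeneous part of degree $k$, so that $\|f^{[k]}\|_\infty\leq\|f\|_\infty$. We say that $f$ \emph{has degrees in} a set if $f^{[k]}=0$ for all $k$ outside that set.

Let $\sigma$ be normalized surface measure on the unit sphere $\Sph$, and let
\[
c_k=\binom{k+d-1}{d-1}=\prod_{s=1}^{d-1}\Big(1+\frac ks\Big).
\]
By \cite[Section 1.4]{Rudin}, the monomials are orthogonal in $L^2(\sigma)$ and
\begin{equation}\label{eqn:monomials}
\int_\Sph|\zeta^\alpha|^2\,d\sigma(\zeta)=\frac{\alpha!}{|\alpha|!\,c_{|\alpha|}}.
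\end{equation}
This gives the reproducing formula
\begin{equation}\label{eqn:reproduce}
f^{[k]}(z)=c_k\int_\Sph f^{[k]}(\zeta)\la z,\zeta\ra^k\,d\sigma(\zeta).
\end{equation}
For $z\in\Sph$, the function $\zeta\mapsto|\la z,\zeta\ra|^2$ has distribution $(d-1)(1-t)^{d-2}\,dt$ on $[0,1]$. Evaluating a beta integral, we obtain
\begin{equation}\label{eqn:beta}
\int_\Sph|\la z,\zeta\ra|^a\big(1-|\la z,\zeta\ra|^2\big)^{1/2}\,d\sigma(\zeta)\lesssim(a+1)^{-d+1/2},\qquad a\geq0.
\end{equation}

Let $Z_k(z)=z^{\otimes k}$, regarded as a column with $d^k$ entries, and let $Z_k^t$ be the corresponding row. Thus $Z_k(w)^*Z_k(z)=\la z,w\ra^k$. By iterating \eqref{eqn:dc}, we have $\|Z_k(T)\|\leq1$ for column contractions and $\|Z_k^t(T)\|\leq1$ for row contractions. Put $T_\zeta=\sum_i\overline{\zeta_i}T_i$. From \eqref{eqn:monomials} and Bessel's inequality, we get
\begin{equation}\label{eqn:bessel}
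\int_\Sph\|T_\zeta^kx\|^2\,d\sigma(\zeta)=\frac{\|Z_k(T)x\|^2}{c_k},\qquad
\Big\|\int_\Sph\overline\zeta^{\otimes k}\otimes u(\zeta)\,d\sigma(\zeta)\Big\|^2\leq\frac1{c_k}\int_\Sph\|u\|^2\,d\sigma
\end{equation}
for every Hilbert space valued $u\in L^2(\sigma)$. Finally, if $\|Z_1(T)\|\leq r$, then $\|T_\zeta\|\leq r$ for $\zeta\in\Sph$, and \eqref{eqn:reproduce} gives the crude bound
\begin{equation}\label{eqn:crude}
\|f^{[k]}(T)\|\leq c_kr^k\|f\|_\infty.
\end{equation}

\subsection{Dyadic Decompositions}\label{subsec:dyadic}

Let $\chi$ be the continuous function that equals $1$ on $[0,1]$, is linear on $[1,2]$, and vanishes on $[2,\infty)$. Define
\[
S_jf=\sum_k\chi(2^{-j}k)f^{[k]},\qquad W_0f=S_0f,\qquad W_jf=S_jf-S_{j-1}f\quad(j\geq1).
\]
On each complex line through the origin, $S_j$ is convolution with a de la Vall\'ee Poussin kernel. Hence $\|S_jf\|_\infty\leq3\|f\|_\infty$ and $\|W_jf\|_\infty\leq6\|f\|_\infty$. For $j\geq1$, the polynomial $W_jf$ has degrees in $(2^{j-1},2^{j+1})$. It follows that
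\begin{equation}\label{eqn:starlog}
\|f\|_*\lesssim\sqrt{\log n}\,\|f\|_\infty\qquad\text{if }\deg f\leq n\text{ and }n\geq2.
\end{equation}

\begin{lem}\label{lem:overlap}
Let $h=\sum_{l\geq2}h_l$ be a finite sum of matrix polynomials, where $h_l$ has degrees in $[2^{l-2},2^{l+2}]$. Then
\[
\|h\|_*\lesssim\|h\|_\infty+\Big(\sum_l\|h_l\|_\infty^2\Big)^{1/2}.
\]
\end{lem}

\begin{proof}
We have $W_jh_l=0$ unless $|l-j|\leq2$, so $\|W_jh\|_\infty\leq6\sum_{|l-j|\leq2}\|h_l\|_\infty$.
\end{proof}

\subsection{The Model for Column Contractions}\label{subsec:model}

We use the model of \cite{Drury}; see also \cite{MV} and \cite{Arveson}. Let $\FFF$ be the Hilbert space with orthogonal basis $(e_\alpha)_{\alpha\in\mathbb N_0^d}$, where $\|e_\alpha\|^2=|\alpha|!/\alpha!$. We say that $e_\alpha$ has degree $|\alpha|$, and write $P_J$ for the projection onto the degrees in a set $J$. Let $B_i$ lower the $i$-th index of $e_\alpha$ by one, with $B_ie_\alpha=0$ if $\alpha_i=0$. The tuple $B$ commutes, and $B_i^*B_ie_\alpha=\frac{\alpha_i}{|\alpha|}e_\alpha$ for $\alpha\neq0$. Therefore $B$ is a column contraction, and by induction
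\begin{equation}\label{eqn:ZB}
Z_k(B)^*Z_k(B)=P_{[k,\infty)}.
\end{equation}
The same notation is used on tensor products of $\FFF$ with other Hilbert spaces.

Suppose that $T$ is a commuting tuple on $\HHH$ with $\|Z_1(T)\|<1$. Put $D=(I-\sum_iT_i^*T_i)^{1/2}$ and
\[
V:\HHH\to\FFF\otimes\HHH,\qquad Vx=\sum_\alpha e_\alpha\otimes DT^\alpha x.
\]
Then $\|Vx\|^2=\sum_k\big(\|Z_k(T)x\|^2-\|Z_{k+1}(T)x\|^2\big)=\|x\|^2$ and $VT_i=B_iV$.

The tuple $B$ is not polynomially bounded on the ball. It does satisfy a bound between comparable degrees.

\begin{lem}\label{lem:hardy}
For every matrix polynomial $f$ and all integers $1\leq a\leq b$,
\[
\|P_{[a,\infty)}f(B)P_{[0,b]}\|\leq(b/a)^{(d-1)/2}\|f\|_\infty.
\]
\end{lem}

\begin{proof}
Given $\eta=\sum_{|\alpha|\leq b}e_\alpha\otimes\eta_\alpha$, put
$u(\zeta)=\sum_\alpha c_{|\alpha|}\frac{|\alpha|!}{\alpha!}\overline\zeta^\alpha\eta_\alpha$.
By \eqref{eqn:monomials}, we have $\|u\|_{L^2(\sigma)}^2\leq c_b\|\eta\|^2$ and $\eta_\alpha=\int\zeta^\alpha u\,d\sigma$. So the coefficient of $e_\beta$ in $f(B)\eta$ is $\int\zeta^\beta fu\,d\sigma$. Bessel's inequality gives
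\[
c_a\|P_{[a,\infty)}f(B)\eta\|^2\leq\sum_\beta c_{|\beta|}\frac{|\beta|!}{\beta!}\Big\|\int_\Sph\zeta^\beta fu\,d\sigma\Big\|^2\leq c_b\|f\|_\infty^2\|\eta\|^2.
\]
It remains to note that $c_b/c_a\leq(b/a)^{d-1}$.
\end{proof}

\section{Two Approximation Lemmas}\label{sec:lemmas}

The functions $\overline z^{\otimes n}\otimes f(z)$ and $z^{\otimes N}\otimes f(z)^*$ are in general not holomorphic. We now find polynomials that are close to them on the sphere and that satisfy exact algebraic identities.

\subsection{Division by the Coordinates}

The first construction is an iterate of Leibenzon's solution of Gleason's problem \cite[Section 6.6]{Rudin}, written in integral form.

\begin{defn}
For a matrix polynomial $f$ with degrees in $[n,\infty)$, let
\[
(\Delta_nf)(z)=\sum_{k\geq n}c_k\int_\Sph\la z,\zeta\ra^{k-n}\,\overline\zeta^{\otimes n}\otimes f^{[k]}(\zeta)\,d\sigma(\zeta).
\]
\end{defn}

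If $f(z)$ maps $E$ to $F$, then $(\Delta_nf)(z)$ maps $E$ to $(\CC^d)^{\otimes n}\otimes F$. The operation $\Delta_n$ lowers all degrees by $n$. By \eqref{eqn:reproduce} and the identity $Z_s^t(z)\overline\zeta^{\otimes s}=\la z,\zeta\ra^s$,
\begin{equation}\label{eqn:division}
\Delta_0f=f,\qquad Z_s^t\cdot\Delta_{n+s}f=\Delta_nf,
\end{equation}
whenever $f$ has degrees in $[n+s,\infty)$. Here $Z_s^t$ acts on the first $s$ tensor factors.

\begin{lem}\label{lem:division}
Let $m\geq1$, and let $f$ be a matrix polynomial with degrees in $[2m,8m]$.
\begin{enumerate}
\item For $1\leq n\leq m$ and $z\in\Sph$,
\[
\big\|(\Delta_nf)(z)-\overline z^{\otimes n}\otimes f(z)\big\|\lesssim\sqrt{n/m}\,\|f\|_\infty.
\]
In particular, $\|\Delta_nf\|_\infty\lesssim\|f\|_\infty$.
\item For every commuting column contraction $A$, we have $\|(\Delta_mf)(A)\|\lesssim\|f\|_\infty$.
\end{enumerate}
\end{lem}

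\begin{proof}
For $\zeta\in\Sph$, consider the one variable matrix polynomial
\[
g_\zeta(\lambda)=\sum_kc_kf^{[k]}(\zeta)\lambda^{k-2m}.
\]
Since $c_k$ is a polynomial in $k$ with positive coefficients, Bernstein's inequality, applied repeatedly to $\lambda\mapsto f(\lambda\zeta)$, gives $\|g_\zeta(\lambda)\|\leq c_{8m}\|f\|_\infty$ for $|\lambda|=1$, and hence for $|\lambda|\leq1$. For $0\leq n\leq m$, we have
\begin{equation}\label{eqn:Delta g}
(\Delta_nf)(z)=\int_\Sph\la z,\zeta\ra^{2m-n}\,\overline\zeta^{\otimes n}\otimes g_\zeta(\la z,\zeta\ra)\,d\sigma(\zeta).
\end{equation}

(1) Using \eqref{eqn:Delta g} for both $\Delta_nf$ and $\Delta_0f$, we see that the difference to be estimated equals
\[
\int_\Sph\la z,\zeta\ra^{2m-n}\big(\overline\zeta^{\otimes n}-\la z,\zeta\ra^n\overline z^{\otimes n}\big)\otimes g_\zeta(\la z,\zeta\ra)\,d\sigma(\zeta).
\]
The vector in parentheses has squared norm $1-|\la z,\zeta\ra|^{2n}\leq n(1-|\la z,\zeta\ra|^2)$. By \eqref{eqn:beta}, the integral is $O(\sqrt n\,c_{8m}m^{-d+1/2}\|f\|_\infty)$, and $c_{8m}\lesssim m^{d-1}$.

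(2) By \eqref{eqn:Delta g},
\[
(\Delta_mf)(A)x=\int_\Sph\overline\zeta^{\otimes m}\otimes g_\zeta(A_\zeta)A_\zeta^mx\,d\sigma(\zeta).
\]
Each $A_\zeta$ is a contraction, so the matrix valued von Neumann inequality in one variable gives $\|g_\zeta(A_\zeta)\|\leq c_{8m}\|f\|_\infty$. The two parts of \eqref{eqn:bessel} now yield
\[
\|(\Delta_mf)(A)x\|\leq\frac{c_{8m}}{c_m}\|f\|_\infty\|x\|\leq8^{d-1}\|f\|_\infty\|x\|.\qedhere
\]
\end{proof}

\subsection{Adjoints in High Degrees}

\begin{defn}
For a matrix polynomial $v$ of degree at most $N$, let
\[
(\Theta_Nv)(z)=c_N\sum_{k=0}^N\int_\Sph\la z,\zeta\ra^{N-k}\,\zeta^{\otimes N}\otimes v^{[k]}(\zeta)^*\,d\sigma(\zeta).
\]
\end{defn}

This is a matrix polynomial of degree at most $N$. If $v(z)$ maps $E$ to $F$, then $(\Theta_Nv)(z)$ maps $F$ to $(\CC^d)^{\otimes N}\otimes E$.

\begin{lem}\label{lem:adjoint}
Let $v$ be a matrix polynomial of degree at most $m$, where $1\leq m\leq N/2$.
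\begin{enumerate}
\item For $z\in\Sph$,
\[
\big\|(\Theta_Nv)(z)-z^{\otimes N}\otimes v(z)^*\big\|\lesssim\sqrt{m/N}\,\|v\|_\infty.
\]
In particular, $\|\Theta_Nv\|_\infty\lesssim\|v\|_\infty$.
\item If $u$ is a matrix polynomial of the same size as $v$, and $\eta$ has degrees in $[N,\infty)$, then for all $\xi$,
\[
\la u(B)\xi,v(B)\eta\ra=\big\la(\Theta_Nv\cdot u)(B)\xi,\,Z_N(B)\eta\big\ra.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) Assume $\|v\|_\infty=1$. Since $z^{\otimes N}=c_N\int\la z,\zeta\ra^N\zeta^{\otimes N}\,d\sigma$, the difference equals
\begin{equation}\label{eqn:Theta diff}
c_N\int_\Sph\la z,\zeta\ra^N\,\zeta^{\otimes N}\otimes\Big(v\Big(\frac{\zeta}{\la\zeta,z\ra}\Big)-v(z)\Big)^*\,d\sigma(\zeta).
\end{equation}
Fix $\zeta$ with $t=|\la z,\zeta\ra|\in(0,1)$. Write $\zeta/\la\zeta,z\ra=z+y$, so that $y\perp z$ and $1+|y|^2=t^{-2}$. The maximum principle on lines through the origin gives $\|v(w)\|\leq|w|^m$ for $|w|\geq1$. Put $\rho^2=|y|^2+1/m$. On the disc $|\lambda|\leq\rho$, the function $v(z+\lambda y/|y|)$ is then bounded by
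\[
(1+\rho^2)^{m/2}\leq(1+|y|^2)^{m/2}(1+1/m)^{m/2}\leq2t^{-m}.
\]
By the Schwarz lemma,
\[
\|v(z+y)-v(z)\|\leq4t^{-m}\frac{|y|}{\rho}\leq4\sqrt m\,t^{-m-1}(1-t^2)^{1/2}.
\]
Insert this into \eqref{eqn:Theta diff} and apply \eqref{eqn:beta} with $a=N-m-1$. The result is $O(\sqrt m\,c_NN^{-d+1/2})$, as required.

(2) The complex conjugate of \eqref{eqn:reproduce} gives the polynomial identity
\[
Z_N(w)^*(\Theta_Nv)(z)=\sum_kv^{[k]}(w)^*\la z,w\ra^{N-k}.
\]
Replace each $\overline w^\beta z^\alpha$ by $B^{*\beta}B^\alpha$. By \eqref{eqn:ZB}, and since $v^{[k]}(B)^*$ raises degrees by $k$,
\[
Z_N(B)^*(\Theta_Nv)(B)=\sum_kv^{[k]}(B)^*P_{[N-k,\infty)}=P_{[N,\infty)}v(B)^*.
\]
Apply both sides to $u(B)\xi$ and take the inner product with $\eta$.
\end{proof}

\section{The Functional Calculus}\label{sec:calculus}

We can now prove the main result. The telescoping in Step 1 is a dyadic relative of the estimate of multiplier norms by the Sarason function in \cite{AHMR}. The device of bounding an optimal constant through a quadratic inequality is familiar from the work of Crouzeix and Palencia \cite{CP}.

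\begin{thm}\label{thm:calculus}
For every doubly contractive $d$-tuple $T$ and every matrix polynomial $f$, we have $\|f(T)\|\lesssim\|f\|_*$.
\end{thm}

\begin{proof}
It suffices to treat $rT$ for $r<1$, so assume $\|Z_1(T)\|<1$. Let $K$ be the least constant such that
\begin{equation}\label{eqn:K}
\|h(T)\|\leq K\|h\|_*
\end{equation}
for all matrix polynomials $h$ of all sizes. By \eqref{eqn:crude}, $K$ is finite. We will show that $K^2\lesssim K+1$, which implies $K\lesssim1$.

Fix $f$ with $\|f\|_*\leq1$ and a unit vector $x$. Let $V$ be the isometry of Subsection \ref{subsec:model}, and put
\[
\xi=Vx,\qquad\xi_i=P_{[2^i,2^{i+1})}\xi,\qquad\tau_i=\|\xi_i\|\qquad(i\geq0).
\]
For $j\geq2$, put
\begin{gather*}
f_j=W_jf,\qquad a_j=\|f_j\|_\infty,\qquad n_j=2^{j-2},\qquad\eta_j=\sum_{i\geq j+3}\xi_i,\\
g_j=\sum_{l\geq j}f_l,\qquad u_j=\Delta_{n_j}g_j,\qquad v_j=\Delta_{n_j}f_j.
\end{gather*}
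The indices $j,l$ are always at least $2$, and all sums over them are finite. We have $\sum a_j^2\leq1$ and $\sum\tau_i^2\leq1$. Also $\|g_j\|_\infty\leq4$, because $g_j=f-S_{j-1}f$. By Young's inequality for convolutions,
\begin{equation}\label{eqn:young}
\sum_{j\leq l}a_ja_l2^{(j-l)/2}\lesssim1,\qquad\sum_{j\leq i}a_j\tau_i2^{(j-i)/2}\lesssim1.
\end{equation}
Since $f_l$ has degrees in $[2n_l,8n_l]$, Lemma \ref{lem:division} (1) gives
\begin{equation}\label{eqn:coherent}
(\Delta_{n_j}f_l)(z)=\overline z^{\otimes n_j}\otimes f_l(z)+O(a_l2^{(j-l)/2}),\qquad z\in\Sph,\quad j\leq l.
\end{equation}
Thus $\|\Delta_{n_j}f_l\|_\infty\lesssim a_l$, and summing \eqref{eqn:coherent} over $l\geq j$ shows that $\|u_j\|_\infty\lesssim1$. The polynomial $\Delta_{n_j}f_l$ has degrees in $[2^{l-2},2^{l+1}]$. Hence $\|u_j\|_*\lesssim1$ by Lemma \ref{lem:overlap}, and
\begin{equation}\label{eqn:uj}
\|u_j(B)\xi\|=\|u_j(T)x\|\lesssim K.
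\end{equation}

\medskip\noindent\emph{Step 1: The row condition.}
By \eqref{eqn:division},
\[
g_2=Z_1^t\cdot u_2,\qquad u_j-v_j=Z_{n_j}^t\cdot u_{j+1}.
\]
As $T$ is a row contraction, $\|g_2(T)x\|\leq\|u_2(T)x\|$ and $\|u_j(T)x-v_j(T)x\|\leq\|u_{j+1}(T)x\|$. Squaring the last inequality gives
\[
\|u_j(T)x\|^2-\|u_{j+1}(T)x\|^2\leq2\re\la u_j(T)x,v_j(T)x\ra.
\]
We sum over $j$, use that $u_j=0$ for large $j$, and pass to the model:
\begin{equation}\label{eqn:split}
\|g_2(T)x\|^2\leq2\re\sum_j\la u_j(B)\xi,v_j(B)\xi\ra=2\re(\mathrm{I}+\mathrm{II}+\mathrm{III}),
\end{equation}
where
\begin{align*}
\mathrm{I}&=\sum_j\la u_j(B)\xi,v_j(B)(\xi-\eta_j)\ra,\\
\mathrm{II}&=\sum_j\Big(\la u_j(B)\xi,v_j(B)\eta_j\ra-\la g_j(B)\xi,f_j(B)\eta_j\ra\Big),\\
\mathrm{III}&=\sum_j\la g_j(B)\xi,f_j(B)\eta_j\ra.
\end{align*}

\medskip\noindent\emph{Step 2: The term $\mathrm{I}$.}
The polynomial $v_j$ has degrees in $[2^{j-2},\infty)$, so $v_j(B)$ annihilates all degrees below $2^{j-2}$. By Lemma \ref{lem:division} (2), applied to $B$,
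\[
\|v_j(B)(\xi-\eta_j)\|\lesssim a_j\sum_{|i-j|\leq2}\tau_i.
\]
With \eqref{eqn:uj} and the Cauchy--Schwarz inequality, this gives $|\mathrm{I}|\lesssim K$.

\medskip\noindent\emph{Step 3: The term $\mathrm{II}$.}
Put $N_i=2^{i-1}$. For $i\geq j+3$, both $v_j$ and $f_j$ have degree at most $2^{j+1}\leq N_i/2$. Lemma \ref{lem:adjoint} (2) shows that
\begin{equation}\label{eqn:II}
\mathrm{II}=\sum_j\sum_{i\geq j+3}\sum_{l\geq j}\la q_{ijl}(B)\xi,Z_{N_i}(B)\xi_i\ra,
\qquad
q_{ijl}=\Theta_{N_i}v_j\cdot\Delta_{n_j}f_l-\Theta_{N_i}f_j\cdot f_l.
\end{equation}
The vector $Z_{N_i}(B)\xi_i$ has norm $\tau_i$ and degrees in $[N_i,3N_i)$.

We first estimate $q_{ijl}$ on the sphere. For $z\in\Sph$, set
\[
r_{ij}(z)=(\Theta_{N_i}v_j)(z)\,(\overline z^{\otimes n_j}\otimes I)-(\Theta_{N_i}f_j)(z).
\]
Taking adjoints in $Z_{n_j}^t\cdot v_j=f_j$ gives $v_j(z)^*(\overline z^{\otimes n_j}\otimes I)=f_j(z)^*$. So when Lemma \ref{lem:adjoint} (1) is applied to $v_j$ and to $f_j$, the two main terms in $r_{ij}$ cancel. Together with \eqref{eqn:coherent} and the bound $\|\Theta_{N_i}v_j\|_\infty\lesssim a_j$, we obtain
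\begin{equation}\label{eqn:q}
r_{ij}(z)=O(a_j2^{(j-i)/2}),\qquad q_{ijl}(z)=r_{ij}(z)f_l(z)+O(a_ja_l2^{(j-l)/2}),\qquad z\in\Sph.
\end{equation}

Suppose that $l\leq i$. Then \eqref{eqn:q} gives $\|q_{ijl}\|_\infty\lesssim a_ja_l2^{(j-l)/2}$, and $q_{ijl}$ has degree at most $N_i+2^{l+1}\leq5N_i$. Consequently, only the degrees of $\xi$ in $[N_i,8N_i)$ contribute to the inner product in \eqref{eqn:II}. By Lemma \ref{lem:hardy},
\[
|\la q_{ijl}(B)\xi,Z_{N_i}(B)\xi_i\ra|\lesssim a_ja_l2^{(j-l)/2}(\tau_{i-1}+\tau_i+\tau_{i+1})\tau_i.
\]
Summing first over $i$ and then using \eqref{eqn:young}, we find that these terms contribute $O(1)$.

The remaining terms are grouped into $q_{ij}=\sum_{l>i}q_{ijl}$. Summing \eqref{eqn:q} over $l>i$ gives
\[
q_{ij}(z)=r_{ij}(z)g_{i+1}(z)+O(a_j2^{(j-i)/2}),\qquad z\in\Sph,
\]
so $\|q_{ij}\|_\infty\lesssim a_j2^{(j-i)/2}$. For $l>i$, the polynomial $q_{ijl}$ has degrees in $[2^{l-2},2^{l+2}]$, and \eqref{eqn:q} gives $\|q_{ijl}\|_\infty\lesssim a_ja_l2^{(j-i)/2}$. Thus $\|q_{ij}\|_*\lesssim a_j2^{(j-i)/2}$ by Lemma \ref{lem:overlap}. Now \eqref{eqn:K} yields
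\[
\|q_{ij}(B)\xi\|=\|q_{ij}(T)x\|\lesssim Ka_j2^{(j-i)/2}.
\]
By \eqref{eqn:young}, these terms contribute $O(K)$. Hence $|\mathrm{II}|\lesssim K+1$.

\medskip\noindent\emph{Step 4: The term $\mathrm{III}$.}
Put $y_j=f_j(B)\eta_j$ and $y=\sum_jy_j$. Then
\[
y_j=\sum_{i\geq j+3}f_j(B)\xi_i,\qquad y=\sum_{i\geq5}(S_{i-3}f-S_1f)(B)\xi_i.
\]
In both sums, the polynomial applied to $\xi_i$ has degree at most $2^{i-2}$, so the $i$-th term has degrees in $[2^{i-1},2^{i+1})$. Every degree lies in at most two of these intervals. Lemma \ref{lem:hardy} therefore gives
\[
\|y_j\|\lesssim a_j,\qquad\|y\|\lesssim1.
\]
Let $l<j$. The vector $y_j$ has degrees in $[2^{j+2},\infty)$, while $f_l(B)(\xi-\eta_l)$ has degrees below $2^{l+3}\leq2^{j+2}$. Hence $\la f_l(B)\xi,y_j\ra=\la y_l,y_j\ra$. Since $g_j=g_2-\sum_{l<j}f_l$,
\[
2\re\mathrm{III}=2\re\la g_2(B)\xi,y\ra-2\re\sum_{l<j}\la y_l,y_j\ra
=2\re\la g_2(B)\xi,y\ra-\|y\|^2+\sum_j\|y_j\|^2.
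\]
By Step 1 and \eqref{eqn:uj}, we have $\|g_2(B)\xi\|=\|g_2(T)x\|\lesssim K$. So $|\re\mathrm{III}|\lesssim K+1$.

\medskip
Returning to \eqref{eqn:split}, we have shown that $\|g_2(T)x\|^2\lesssim K+1$. The polynomial $f-g_2=S_1f$ has degree at most $3$, so $\|(S_1f)(T)\|\lesssim1$ by \eqref{eqn:crude}. Thus $\|f(T)x\|^2\lesssim K+1$. The supremum over $f$ and $x$ gives $K^2\lesssim K+1$.
\end{proof}

\begin{rem}
Let $f$ be a matrix valued holomorphic function on $\BB_d$ with $\|f\|_*<\infty$. If $T$ is doubly contractive and $\|Z_1(T)\|<1$, then $(S_jf)(T)\to f(T)$ by \eqref{eqn:crude}, and $\|S_jf\|_*\leq3\|f\|_*$. So $\|f(T)\|\lesssim\|f\|_*$. In other words, $H^\infty\cap B^0_{\infty,2}$ is contained in the Schur--Agler algebra that \cite{MP} attaches to the row and the column together.
\end{rem}

\section{Constructing Doubly Contractive Pairs}\label{sec:pairs}

We turn to lower bounds. Our pairs couple a forward and a backward shift through a Hankel operator, as Foguel--Hankel operators do \cite{Peller}. We specify the inner products by positive operators on the Hardy space that are built from the Hankel operator. Hartz and Wang \cite[Sections 3 and 6]{HW} use this technique on the polydisc, and the particular series below is a renorming in the manner of Rota \cite{Rota}. Let $dA$ denote planar Lebesgue measure divided by $\pi$.

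\begin{construction}\label{con:pair}
Let $M$ be multiplication by the variable $\lambda$ on $H^2(\DD)$, and let $f\mapsto f^\sharp$ denote conjugation of the Taylor coefficients. Given $\psi\in L^\infty(\DD)$, define
\[
\Gamma f=\sum_{n\geq0}\Big(\int_\DD f(\mu)\mu^n\psi(\mu)\,dA(\mu)\Big)\lambda^n.
\]
Since the functions $\sqrt{n+1}\,\overline\mu^n$ are orthonormal in $L^2(\DD,dA)$,
\begin{equation}\label{eqn:gram}
\sum_{n\geq0}\|\Gamma M^nf\|^2=\sum_{n\geq0}(n+1)\Big|\int_\DD f\mu^n\psi\,dA\Big|^2\leq\int_\DD|f\psi|^2\,dA\leq\|\psi\|_\infty^2\|f\|^2.
\end{equation}
Thus $\Gamma$ is bounded. Its matrix is a Hankel matrix, so $\Gamma M=M^*\Gamma$ and $\Gamma^*f^\sharp=(\Gamma f)^\sharp$. By \eqref{eqn:gram}, the operators
\[
L=I+\sum_{n\geq0}M^{*n}\Gamma^*\Gamma M^n,\qquad L_*=I+\sum_{n\geq0}M^{*n}\Gamma\Gamma^*M^n
\]
are bounded, and $\la L_*f^\sharp,f^\sharp\ra=\la Lf,f\ra$. They satisfy
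\[
L-M^*LM=\Gamma^*\Gamma,\qquad L_*-M^*L_*M=\Gamma\Gamma^*.
\]
Put
\[
X=L^{1/2}ML^{-1/2},\qquad X_*=L_*^{-1/2}M^*L_*^{1/2},\qquad Y=L_*^{-1/2}\Gamma L^{-1/2}.
\]
Then $YX=X_*Y$. Since $L\geq I$ and $L_*\geq I$,
\[
I-X^*X=L^{-1/2}\Gamma^*\Gamma L^{-1/2}\geq Y^*Y,\qquad I-X_*X_*^*=L_*^{-1/2}\Gamma\Gamma^*L_*^{-1/2}\geq YY^*.
\]
In particular $X$ and $X_*$ are contractions, and
\[
R_1=\begin{bmatrix}X&0\\0&X_*\end{bmatrix},\qquad R_2=\begin{bmatrix}0&0\\Y&0\end{bmatrix}
\]
form a doubly contractive pair on $H^2(\DD)\oplus H^2(\DD)$.
\end{construction}

\begin{prop}\label{prop:pair}
Let $\varphi$ be a polynomial in one variable, let $0\leq a<1$, and let $k_a(\lambda)=\sqrt{1-a^2}/(1-a\lambda)$. There is a doubly contractive pair $(R_1,R_2)$ with
\[
\|R_2\varphi(R_1)\|^2\geq\frac14\int_\DD|\varphi k_a|^2\,dA.
\]
\end{prop}

\begin{proof}
Denote the integral by $\beta^2$. We may assume $\beta>0$. Apply Construction \ref{con:pair} with $\psi=\overline{\varphi k_a}/(\beta k_a)$. Then $\int|k_a\psi|^2\,dA=1$ and $\|k_a\|=1$. By \eqref{eqn:gram}, the vectors $L^{1/2}k_a$ and $L_*^{1/2}k_a^\sharp$ have norm at most $\sqrt2$. On the other hand,
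\[
\big\la Y\varphi(X)L^{1/2}k_a,L_*^{1/2}k_a^\sharp\big\ra=\la\Gamma(\varphi k_a),k_a^\sharp\ra=\int_\DD\varphi k_a^2\psi\,dA=\beta.
\]
So $\|R_2\varphi(R_1)\|=\|Y\varphi(X)\|\geq\beta/2$.
\end{proof}

We regard pairs as $d$-tuples by appending zeros. The next example shows that $\ell^2$ is exactly the right sequence space in \eqref{eqn:starnorm}.

\begin{exam}\label{exam:lacunary}
For a finitely supported scalar sequence $b=(b_j)_{j\geq1}$, let
\[
p_b(z)=z_2\varphi_b(z_1),\qquad\varphi_b(\lambda)=\sum_jb_j2^{j/2}\lambda^{2^j-1}.
\]
Let $z\in\BB_d$ and $s=1-|z_1|^2$. Then $|z_2|\leq\sqrt s$, so
\begin{equation}\label{eqn:lacunary sup}
|p_b(z)|\leq\|b\|_{\ell^\infty}\sum_{j\geq1}(2^js)^{1/2}e^{-2^js/4}\leq C_0\|b\|_{\ell^\infty}
\end{equation}
with an absolute constant $C_0$. The $j$-th term of $p_b$ is $W_jp_b$, and its supremum norm lies between $e^{-1/2}|b_j|$ and $|b_j|$. Moreover, $\int_\DD|\varphi_b|^2\,dA=\|b\|_{\ell^2}^2$. Proposition \ref{prop:pair} with $a=0$ and Theorem \ref{thm:calculus} give
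\[
\tfrac12\|b\|_{\ell^2}\leq\|p_b\|_{\DC}\lesssim\|b\|_{\ell^2}.
\]
\end{exam}

A tuple $A$ on $\HHH$ has a \emph{spherical dilation} if $A^\alpha=P_\HHH U^\alpha|_\HHH$ for all $\alpha$, where $U$ is a commuting normal tuple on a larger space with joint spectrum in $\Sph$.

\begin{cor}
Let $T$ be doubly contractive and $\frac12\leq r<1$. There is an invertible operator $G$ such that $G^{-1}(rT)G$ has a spherical dilation and
\[
\|G\|\,\|G^{-1}\|\lesssim\Big(\log\frac1{1-r}\Big)^{1/2}.
\]
The order of this bound is best possible.
\end{cor}

\begin{proof}
Let $f$ be a matrix polynomial and $h(z)=f(rz)$. The Schwarz lemma gives $\|W_jh\|_\infty\leq6r^{2^{j-1}}\|f\|_\infty$ for $j\geq1$, and $\sum_{j\geq1}r^{2^j}$ is comparable to $\log\frac1{1-r}$. By Theorem \ref{thm:calculus}, the homomorphism $f\mapsto f(rT)$ of the ball algebra has completely bounded norm $\lesssim(\log\frac1{1-r})^{1/2}$. By Paulsen's theorem \cite[Theorem 9.1]{Paulsen}, it is similar to a completely contractive homomorphism, with condition number equal to its completely bounded norm. By Arveson's theorem \cite[Corollary 7.7]{Paulsen}, the latter dilates to a $*$-representation of $C(\Sph)$.

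Conversely, any such $G$ satisfies $\|p_b(rT)\|\leq\|G\|\,\|G^{-1}\|\,\|p_b\|_\infty$. Take $b_j=1$ for $j\leq J$ and $b_j=0$ otherwise. Then $p_b(rz)=p_{b'}(z)$ with $b_j'=r^{2^j}b_j$, and the sharpness follows from Example \ref{exam:lacunary} for large $J$.
\end{proof}

\section{The Growth of the Constants}\label{sec:growth}

It remains to pass from doubly contractive pairs to the smaller classes $\VVV_N$. We do so by shrinking a pair towards a point of the sphere.

\begin{lem}\label{lem:shrink}
For every $N\geq1$ there is $\eps\in(0,1)$ such that for every doubly contractive pair $(R_1,R_2)$, the pair
\[
T=\big((1-\eps)I+\eps R_1,\ \eps R_2\big)
\]
belongs to $\VVV_N$.
\end{lem}

\begin{proof}
We show that $\re h(T)\geq0$ whenever $h$ is a square matrix polynomial of degree at most $N$ with $\re h\geq0$ on $\BB_2$. The lemma follows on taking $h=\left[\begin{smallmatrix}I&2f\\0&I\end{smallmatrix}\right]$ with $\|f\|_\infty\leq1$.

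By adding a small multiple of $I$, we may assume that $\re h(0)$ is invertible. After subtracting $i\operatorname{Im}h(0)$ and multiplying on both sides by $(\re h(0))^{-1/2}$, we may assume $h(0)=I$. For $k\geq1$ and $|\zeta|=1$,
\[
h^{[k]}(\zeta)=2\int_0^{2\pi}e^{-ik\theta}\re h(e^{i\theta}\zeta)\,\frac{d\theta}{2\pi}.
\]
The positive matrices $\re h(e^{i\theta}\zeta)$ have mean $I$, so $\|h^{[k]}\|_\infty\leq2$. Expand $h(1+w_1,w_2)=\sum_\alpha h_\alpha w^\alpha$. All norms on scalar polynomials of degree at most $N$ are equivalent. Testing $h$ against unit vectors, we find a constant $\Lambda\geq1$, depending only on $N$, with
\[
\sum_\alpha2^{|\alpha|}\|h_\alpha\|\leq\Lambda.
\]
We take $\eps=1/(100\Lambda)$.

Write $w=(-s+it_1,\,t_2+it_3)$ with $s,t_1,t_2,t_3$ real. The real part of $\sum_{|\alpha|\leq1}h_\alpha w^\alpha$ has the form $H+sG+\sum_{\nu=1}^3t_\nu H_\nu$, with Hermitian coefficients, $H\geq0$ and $\|G\|\leq\Lambda$. For $|w|\leq2$, the remaining terms have total norm at most $\Lambda|w|^2$. Harnack's inequality gives $\re h(1-s,0)\geq\frac s2I$ for $0<s\leq1$. With $s=1/(4\Lambda)$, this yields
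\begin{equation}\label{eqn:normal}
G\geq\tfrac14I-4\Lambda H.
\end{equation}
For $|t|\leq1$, take $s=t^2$ and $t_\nu=t$, with the other two coordinates zero. The corresponding point $(1+w_1,w_2)$ lies in the closed ball, and $|w|^2\leq2t^2$. Hence
\begin{equation}\label{eqn:tangential}
H+tH_\nu+3\Lambda t^2I\geq0,\qquad|t|\leq1,\quad\nu=1,2,3.
\end{equation}

Now write
\[
U=(R_1-I,R_2)=(-\Sigma+iX_1,\ X_2+iX_3)
\]
with $\Sigma$ and $X_\nu$ self-adjoint. Then $0\leq\Sigma\leq2I$ and $\|X_\nu\|\leq1$. The conditions \eqref{eqn:dc} for $(R_1,R_2)$ become
\[
\sum_kU_k^*U_k\leq2\Sigma,\qquad\sum_kU_kU_k^*\leq2\Sigma,
\]
and adding them gives $\sum_\nu X_\nu^2\leq2\Sigma$. If $|\alpha|\geq2$, then $U^\alpha=U_kU^\beta U_l$ for some $k,l,\beta$, so
\[
|\la(h_\alpha\otimes U^\alpha)x,x\ra|\leq2^{|\alpha|-2}\|h_\alpha\|\,\|U_lx\|\,\|U_k^*x\|\leq2^{|\alpha|}\|h_\alpha\|\la(I\otimes\Sigma)x,x\ra.
\]
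Since $h(T)=\sum_\alpha\eps^{|\alpha|}h_\alpha\otimes U^\alpha$, it follows that
\[
\re h(T)\geq H\otimes I+\eps G\otimes\Sigma+\eps\sum_{\nu=1}^3H_\nu\otimes X_\nu-\Lambda\eps^2I\otimes\Sigma.
\]
By the spectral theorem, we may substitute $4\eps X_\nu$ for $t$ in \eqref{eqn:tangential}. Summing over $\nu$ gives
\[
\tfrac34H\otimes I+\eps\sum_{\nu=1}^3H_\nu\otimes X_\nu\geq-24\Lambda\eps^2I\otimes\Sigma.
\]
By \eqref{eqn:normal},
\[
\tfrac14H\otimes I+\eps G\otimes\Sigma\geq H\otimes\big(\tfrac14I-4\Lambda\eps\Sigma\big)+\tfrac\eps4I\otimes\Sigma\geq\tfrac\eps4I\otimes\Sigma.
\]
Altogether, $\re h(T)\geq(\frac\eps4-25\Lambda\eps^2)I\otimes\Sigma=0$.
\end{proof}

The spectrum of $T_1$ now lies in a small disc tangent to the unit circle. Such a disc still captures a block of lacunary frequencies ranging from about $\sqrt n$ to $n$, and this is all that we need.

\begin{thm}\label{thm:growth}
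For every $N\geq1$ there is $\kappa_N>0$ such that for all $d\geq2$ and $n\geq2$,
\[
\kappa_N\sqrt{\log n}\leq C_{(N)}(d,n)\leq C_{\MIN}(d,n)\leq C_{\DC}(d,n)\lesssim\sqrt{\log n}.
\]
\end{thm}

\begin{proof}
The two middle inequalities come from \eqref{eqn:chain}, and the last one from Theorem \ref{thm:calculus} and \eqref{eqn:starlog}. Appending zeros preserves $\VVV_N$, so for the first inequality we may take $d=2$.

Let $\eps$ be as in Lemma \ref{lem:shrink}, and fix an integer $s$ with $2^s\geq13/\eps$. For $J\geq1$, put $m=2^{J+s}$ and
\[
\varphi(\mu)=\sum_{j=1}^J(2^jm)^{1/2}\mu^{2^jm-1},\qquad p(z)=z_2\varphi(z_1).
\]
Then $\deg p=2^{2J+s}$, and $\|p\|_\infty\leq C_0$ by \eqref{eqn:lacunary sup}. Apply Proposition \ref{prop:pair} to $\lambda\mapsto\varphi(1-\eps+\eps\lambda)$ with $a=1-1/(\eps m)$, and let $T\in\VVV_N$ be obtained from the resulting pair by Lemma \ref{lem:shrink}. The substitution $\mu=1-\eps+\eps\lambda$ gives
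\begin{equation}\label{eqn:horodisc}
\|p(T)\|^2\geq\frac14\int_{D_\eps}|\varphi(\mu)|^2\,\Big|k_a\Big(1-\frac{1-\mu}{\eps}\Big)\Big|^2\,dA(\mu),
\end{equation}
where $D_\eps=\{\mu~:~|1-\mu|^2<2\eps\re(1-\mu)\}$. Consider the box
\[
\Omega=\big\{re^{i\theta}~:~2^{-J}/m\leq1-r\leq1/m,\ |\theta|\leq\pi/m\big\}.
\]
For $\mu\in\Omega$, we have $|1-\mu|\leq5/m$ and $2\eps\re(1-\mu)\geq2\eps2^{-J}/m\geq26/m^2$. So $\Omega\subset D_\eps$. The corresponding $\lambda$ satisfies $|1-a\lambda|\leq(1-a)+|1-\lambda|\leq6/(\eps m)$, whence $|k_a(\lambda)|^2\geq\eps m/36$.

The exponents of $\varphi$ differ by multiples of $m$, so its terms are orthogonal on each arc $|\theta|\leq\pi/m$. Integration in polar coordinates gives
\[
\int_\Omega|\varphi|^2\,dA=\frac1m\sum_{j=1}^J\left[\Big(1-\frac1{2^Jm}\Big)^{2^{j+1}m}-\Big(1-\frac1m\Big)^{2^{j+1}m}\right]\geq\frac Jm\Big(\frac1{16}-e^{-4}\Big)\geq\frac J{32m}.
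\]
From \eqref{eqn:horodisc}, we conclude that $\|p(T)\|^2\geq\eps J/4608$, and so
\[
C_{(N)}(2,2^{2J+s})\geq\frac{\sqrt{\eps J}}{68\,C_0}.
\]
Here $\eps$ and $s$ depend only on $N$. Since $C_{(N)}(2,n)$ is nondecreasing in $n$ and at least $1$, the first inequality follows.
\end{proof}

\begin{rem}
If Theorem \ref{thm:calculus} held with an exponent $q>2$ in place of $2$ in \eqref{eqn:starnorm}, even just for tuples in one class $\VVV_N$, then $C_{(N)}(d,n)$ would be at most a constant times $(\log n)^{1/q}$. Theorem \ref{thm:growth} rules this out. On the other hand, we do not claim that $\|\cdot\|_{\DC}$ and $\|\cdot\|_*$ are equivalent. For instance, $\|p\|_{\DC}=\|p\|_\infty$ whenever $p$ depends only on $z_1$, by von Neumann's inequality.
\end{rem}

\end{document}
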